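\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Graphs with no long claws:\\ A short proof of the analog of the Gy\'arf\'as path argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structural theorem behind recent algorithms for \textsc{Maximum Weight Independent Set} in graphs with no induced subdivided claw $S_{t,t,t}$. The theorem, due to Majewski et al.\ [ICALP 2022], says that deleting the neighborhoods of $\Oh(\log n)$ short paths from such a graph leaves an extended strip decomposition in which no particle has more than $n/2$ vertices. Bourneuf et al.\ [MFCS 2025] showed that the neighborhoods of $3t+11$ vertices suffice.

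Our proof applies the three-in-a-tree theorem once and uses no other outside result. Unlike the earlier proofs, it does not study how induced paths traverse a decomposition. Instead, one shortest path across a particle that is too large yields either a long claw or a balanced separator. The resulting bound is six paths, with $3t+6$ vertices in total.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \textsc{Maximum Weight Independent Set} problem (\textsc{MWIS}) is \textsf{NP}-hard, but it may become easier when a fixed graph is forbidden as an induced subgraph. Alekseev~\cite{Alekseev} showed that the hardness persists unless each component of the forbidden graph is a path or a subdivided claw. This singles out the $t$-vertex path $P_t$ and the \emph{long claw} $S_{t,t,t}$, which consists of a center and three legs of $t$ vertices each.

The subexponential-time algorithm of Bacs\'o et al.~\cite{Bacso} and the quasipolynomial-time algorithm of Gartland and Lokshtanov~\cite{GL} for $P_t$-free graphs both rest on an argument of Gy\'arf\'as~\cite{Gyarfas}, in the following form.

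\begin{theorem}\label{thm:gyarfas}
Every $n$-vertex graph $G$ has an induced path $Q$, computable in polynomial time, such that no component of $G-N[Q]$ has more than $n/2$ vertices.
\end{theorem}

If $G$ is $P_t$-free, then $Q$ is short, so a few neighborhoods split the graph. This fails for $S_{t,t,t}$-free graphs, as line graphs of cliques show. The remedy is to replace components by the \emph{particles} of an \emph{extended strip decomposition}, a structure that generalizes line graphs. Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} showed how to solve \textsc{MWIS} by recursing on particles, and obtained such decompositions from the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{CS}.

Majewski, Masa\v{r}\'ik, Novotn\'a, Okrasa, Pilipczuk, Rz\k{a}\.zewski, and Soko{\l}owski~\cite[Theorem~2]{Majewski} then proved an analog of Theorem~\ref{thm:gyarfas}. In polynomial time, one can find either an induced $S_{t,t,t}$, or at most $11\log n+6$ induced paths of length at most $t+1$ such that deleting their closed neighborhoods leaves a rigid extended strip decomposition with at most $n/2$ vertices in each particle. This became an ingredient of the quasipolynomial-time algorithm for $S_{t,t,t}$-free graphs~\cite{GLMPPR}. Bourneuf, Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP} later showed that the neighborhoods of $3t+11$ vertices are enough; see~\cite{CR} for a recent application.

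We give a short proof of the following statement. With unit weights it implies the theorem of Majewski et al., as $6\leq 11\log n+6$. It also implies the theorem of Bourneuf et al.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that takes a graph $G$ with nonnegative vertex weights and an integer $t\geq1$, and returns one of the following:
\begin{itemize}
\item an induced $S_{t,t,t}$ in $G$;
\item a set $\Pp$ of at most six induced paths in $G$, with at most $t+1$ vertices each and at most $3t+6$ vertices in total, together with a rigid extended strip decomposition of $G-N[\bigcup\Pp]$ in which every particle has at most half of the weight of $G$.
\end{itemize}
\end{theorem}

All known proofs, ours included, choose terminals on a Gy\'arf\'as path and use the three-in-a-tree theorem as a black box. They differ in how they treat a particle that is too large. The proof in~\cite{Majewski} recurses into it. It relies on a technical lemma of Chudnovsky et al.~\cite[Lemma~6.8]{CPPT}, by which no particle touches three pairwise non-touching induced paths that start at terminals. The same lemma is used in the proof of a related separator theorem by Chudnovsky, Codsi, Lokshtanov, Milani\v{c}, and Sivashankar~\cite{CCLMS}.

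The proof in~\cite{BMNP} is the closest to ours, and the simplest earlier one that we know. It avoids recursion, but has two technical parts. The first describes how an induced path between two terminals runs through a decomposition. The second restores rigidity after arbitrary vertex deletions, by way of a relaxed kind of decomposition.

From~\cite{BMNP} we take the approximate position of the three terminals, and the use of the large component that survives until the last step of the Gy\'arf\'as path; the latter also appears in~\cite{CCLMS}. We dispense with both technical parts, as follows.
\begin{itemize}
\item We take one shortest path $W$ across the large particle. Every neighbor of the particle has exactly one neighbor on $W$. So three non-touching paths that arrive at the particle form an induced tree together with $W$, whatever they did on the way. This replaces both the path analysis of~\cite{BMNP} and the lemma from~\cite{CPPT}.
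\item We keep the three legs of the prospective claw outside the graph being decomposed. Then only the three terminals have to be deleted at the end, and this affects only pendant edges of the decomposition.
\end{itemize}

Section~\ref{sec:prelim} contains the definitions and three simple observations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:algo} derives the form used in algorithms, and Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We identify induced subgraphs, and induced paths in particular, with their vertex sets. For $X\subseteq V(G)$, the set $N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N_G[X]=X\cup N_G(X)$. We omit the subscript when the graph is $G$. Two sets \emph{touch} if they intersect or are joined by an edge.

\paragraph{Extended strip decompositions.}
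An \emph{extended strip decomposition} of $G$ is a pair $(H,\eta)$, where $H$ is a simple graph. The map $\eta$ assigns a set $\eta(o)\subseteq V(G)$ to each vertex, edge, and triangle $o$ of $H$, and two \emph{interfaces} $\eta(pq,p),\eta(pq,q)\subseteq\eta(pq)$ to each edge $pq$. The following conditions must hold.
\begin{enumerate}
\item[(E1)] The sets $\eta(o)$, which may be empty, partition $V(G)$.
\item[(E2)] If distinct edges $e,f$ of $H$ share an end $p$, then all edges between $\eta(e,p)$ and $\eta(f,p)$ are present in $G$.
\item[(E3)] Any other edge of $G$ between two different sets $\eta(o)$ either joins some $\eta(p)$ to an interface $\eta(pq,p)$, or joins some $\eta(pqr)$ to $\eta(pq,p)\cap\eta(pq,q)$, where $pq$ is any edge of the triangle $pqr$.
\end{enumerate}
The decomposition is \emph{rigid} if all interfaces are nonempty and $\eta(p)\neq\emptyset$ for every isolated vertex $p$ of $H$. A vertex $v$ of $G$ is \emph{peripheral} if $\eta(pq,p)=\{v\}$ for some edge $pq$ whose end $p$ has degree one.

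The three-in-a-tree theorem is the only result that we use without proof.\footnote{If $G$ is disconnected, its components can be treated separately. A component avoiding $Z$ is represented by an isolated vertex of $H$. A component with one or two vertices of $Z$ is represented by an isolated edge whose interfaces are the corresponding singletons.}

\begin{theorem}[{Chudnovsky, Seymour~\cite[Section~6]{CS}; see also~\cite[Section~2]{Majewski}}]\label{thm:tree}
Given a graph $G$ and a set $Z$ of three of its vertices, one can find in polynomial time either an induced tree containing $Z$, or a rigid extended strip decomposition of $G$ in which all vertices of $Z$ are peripheral.
\end{theorem}

By a \emph{rung} of an edge $pq$ we mean a shortest path from $\eta(pq,p)$ to $\eta(pq,q)$ in $G[\eta(pq)]$; it may be a single vertex. A rung is induced, and it meets each of the two interfaces in exactly one vertex, which is an end of the rung. Rungs go back to~\cite{CS}, and the structure theorem proved there provides one for every edge (see~\cite[Theorem~2.1]{CCLMS}). As the algorithmic version is usually quoted without this property, we check that it can be assumed.

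\begin{observation}\label{obs:exists}
In Theorem~\ref{thm:tree} we may require that every edge of $H$ has a rung.
\end{observation}
\begin{proof}
If $pq$ has no rung, then $\eta(pq)$ splits into non-touching sets $Y_p\supseteq\eta(pq,p)$ and $Y_q\supseteq\eta(pq,q)$. Replace $pq$ by two pendant edges $pp'$ and $qq'$, where $p',q'$ are new vertices with empty sets. Give $pp'$ the set $Y_p$, with both interfaces equal to $\eta(pq,p)$, and define $qq'$ symmetrically. For each former triangle $pqr$, all outside neighbors of $\eta(pqr)$ lie in $\eta(pr,r)\cup\eta(qr,r)$, so we can add $\eta(pqr)$ to $\eta(r)$. The result is a rigid extended strip decomposition in which peripheral vertices remain peripheral and both new edges have one-vertex rungs. Do this for each edge without a rung.
\end{proof}

\paragraph{Particles of extended strip decompositions.}
The \emph{particles} of $(H,\eta)$ are the sets $\eta(p)$ for vertices $p$, the sets $\eta(pqr)$ for triangles $pqr$, and, for each edge $pq$ with its ends in either order, the sets
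\[
\eta(pq)-\bigl(\eta(pq,p)\cup\eta(pq,q)\bigr),\qquad
\bigl(\eta(p)\cup\eta(pq)\bigr)-\eta(pq,q),
\]
and the \emph{full edge particle}
\[
A_{pq}:=\eta(p)\cup\eta(q)\cup\eta(pq)\cup\bigcup_{r\,:\,pqr\text{ is a triangle}}\eta(pqr).
\]
Thus every particle is contained in some $A_{pq}$, or equals $\eta(p)$ for an isolated vertex $p$.

It was noted in~\cite{Majewski} that two vertices dominate $N(A_{pq})$. Our proof hinges on choosing them as the ends of a rung.

\begin{observation}\label{obs:rung}
Let $W$ be a rung of an edge $pq$. Then:
\begin{enumerate}
\item[(a)] each vertex of $N(A_{pq})$ has exactly one neighbor on $W$, and this neighbor is an end of $W$;
\item[(b)] each peripheral vertex in $A_{pq}$ lies on $W$.
\end{enumerate}
\end{observation}
\begin{proof}
Let $v\in N(A_{pq})$. The particle $A_{pq}$ includes every vertex set and triangle set that can have a neighbor in it, so $v\in\eta(e)$ for an edge $e\neq pq$. Now $v$ has a neighbor in $\eta(pq)$, $\eta(p)$, $\eta(q)$, or some $\eta(pqr)$. In each case (E3) puts $v$ in an interface of $e$ at $p$ or at $q$, say in $\eta(e,p)$. As $H$ is simple, $q$ is not an end of $e$. By (E2) and (E3), the neighbors of $v$ in $\eta(pq)$ are then exactly the vertices of $\eta(pq,p)$. This gives~(a).

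A peripheral vertex in $A_{pq}$ is the only element of an interface of $pq$, and $W$ meets both interfaces. This gives~(b).
\end{proof}

Deleting vertices may destroy rigidity, and repairing it may enlarge particles. For peripheral vertices there is no such difficulty.

\begin{observation}\label{obs:delete}
Let $Z$ be a set of peripheral vertices in a rigid extended strip decomposition $(H,\eta)$ of $G$. In polynomial time one can find a rigid extended strip decomposition of $G-Z$, each of whose particles is contained in a particle of $(H,\eta)$.
\end{observation}
\begin{proof}
Remove $Z$ from all sets. Only an edge $pq$ whose set contained a vertex of $Z$ can now have an empty interface. Such an edge has an end of degree one, say $p$, with $\eta(pq,p)$ now empty; in particular, it lies in no triangle. If $\eta(pq,q)\neq\emptyset$, put $\eta(pq,p):=\eta(pq,q)$. This respects (E2), since there is no other edge at $p$. If $\eta(pq,q)=\emptyset$, then $\eta(pq)$ has no outside neighbors; move its vertices to $\eta(p)$ and delete the edge $pq$. Finally, discard all isolated vertices with empty sets.

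The result is rigid. The full edge particles of the surviving edges have not grown, and the set of a newly isolated vertex lies in the old full edge particle of a deleted edge.
\end{proof}

\section{Main result}\label{sec:main}

We now prove Theorem~\ref{thm:main}. Call a set of vertices \emph{big} if it has more than half of the total weight of $G$. Any two big sets intersect. Call a set $X$ \emph{splitting} if $G-N[X]$ has no big component. In that case $G-N[X]$ has a rigid extended strip decomposition with no big particle: take one isolated vertex of $H$ for each component. So we are done whenever we find a splitting set that is a union of paths as in the theorem.

The plan is as follows. We take a Gy\'arf\'as path, reserve three subpaths as legs of a claw, and apply Theorem~\ref{thm:tree} to three vertices next to these legs. An induced tree gives a claw, and a decomposition with no big particle is the second outcome. If there is a big particle, we look at the vertices of the middle part of the path that touch it. Two non-adjacent such vertices give an induced tree after all. Otherwise there are at most two of them, and we get a splitting set.

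We start with the argument of Gy\'arf\'as, recording the big set from its last step.

\begin{lemma}\label{lem:path}
If $G$ has a big component, then in polynomial time one can find a splitting induced path $Q$, with last vertex $z$, and a big connected set $B\ni z$ such that $B-z$ is disjoint from $N[Q-z]$.
\end{lemma}
\begin{proof}
Start with $B$ being the big component and $Q$ being any single vertex $z\in B$. All the requirements hold, except that $Q$ may not be splitting. Suppose that $G-N[Q]$ has a big component $C$. The connected set $B$ meets $C$ and contains $z\notin C$, so some $z'\in B-C$ has a neighbor in $C$. Then $z'\in N[Q]$ and $z'\neq z$. Since $z'\in B-z$, it is not in $N[Q-z]$. Hence appending $z'$ to $Q$ gives a longer induced path. Continue with this path and with $B:=C\cup\{z'\}$. The process stops after at most $|V(G)|$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
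If $G$ has no big component, take $\Pp=\emptyset$. Otherwise let $Q$, $z$, and $B$ be as in Lemma~\ref{lem:path}. If $|Q|\leq 3t+3$, cut $Q$ into at most three paths with at most $t+1$ vertices each; we are done, as $Q$ is splitting. Otherwise divide $Q$ into consecutive pieces
\[
Q\;=\;\underbrace{\cdots\cdots}_{L_1}\;\;\underbrace{x\cdots\cdots\cdots y}_{R}\;\;\underbrace{\cdots\cdots}_{L_2}\;\;g\;\;\underbrace{\cdots\cdots}_{L_3}\;\;z,
\]
where $L_1,L_2,L_3$ have $t$ vertices each, $g$ is a single vertex, and $R$ has distinct ends $x$ and $y$. Put
\[
L:=L_1\cup L_2\cup\{g\}\cup L_3
\qquad\text{and}\qquad
G':=G-\bigl(N[L]-\{x,y,z\}\bigr).
\]
Since $Q$ is induced and $B-z$ avoids $N[Q-z]$, both $R$ and $B$ are contained in $G'$, and they do not touch.

\begin{claim}\label{clm:claw}
An induced tree $T$ in $G'$ containing $x,y,z$ yields an induced $S_{t,t,t}$ in $G$.
\end{claim}
\begin{proof}
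The paths $L_1,L_2,L_3$ are disjoint from $G'$ and pairwise do not touch. The only edges between them and $G'$ are the three edges of $Q$ that join their ends to $x$, $y$, and $z$, respectively. So $T\cup L_1\cup L_2\cup L_3$ induces a tree in which each $L_i$ is a pendant path. The minimal subtree containing these three paths is a subdivided claw, with its center in $T$ and with one $L_i$ in each leg. Shorten each leg to $t$ vertices.
\end{proof}

Apply Theorem~\ref{thm:tree} and Observation~\ref{obs:exists} to $G'$ and $\{x,y,z\}$. By Claim~\ref{clm:claw}, we may assume that we get a rigid extended strip decomposition $(H,\eta)$ of $G'$ in which $x,y,z$ are peripheral and every edge has a rung.

If no particle is big, apply Observation~\ref{obs:delete} to obtain a rigid extended strip decomposition of $G'-\{x,y,z\}=G-N[L]$ with no big particle. Return it with $\Pp:=\{L_1,\ L_2\cup\{g\},\ L_3\}$.

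So suppose that some particle is big. It meets $B$. It cannot be $\eta(p)$ for an isolated vertex $p$: such a set has no neighbors in $G'$, so it would contain all of $B$, whereas $z$ lies in the set of an edge. Hence some full edge particle $A=A_{pq}$ is big. Let $W$ be a rung of $pq$, let $a$ and $b$ be its ends (possibly $a=b$), and put
\[
U:=R\cap N_{G'}[A].
\]

\medskip\noindent\emph{Case 1: $U$ contains two distinct non-adjacent vertices.}
Let $P_x$ be the subpath of $R$ from $x$ to the first vertex of $U$, and let $P_y$ be the subpath from $y$ back to the last vertex of $U$. They do not touch, because $R$ is induced. Let $P_z$ be a shortest path in $G[B]$ from $z$ to $N_{G'}[A]$; it exists because $B$ is connected and meets $A$. As $B$ does not touch $R$, the three paths pairwise do not touch.

Each of the three induced paths meets $N_{G'}[A]$ only in its last vertex. If that vertex is in $A$, then it has no predecessor, so the path is a single peripheral vertex and lies on $W$ by Observation~\ref{obs:rung}(b). Otherwise the path is disjoint from $W$, and by Observation~\ref{obs:rung}(a) exactly one edge joins it to $W$. Therefore $W\cup P_x\cup P_y\cup P_z$ induces a tree containing $x,y,z$, and Claim~\ref{clm:claw} gives an induced $S_{t,t,t}$.

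\medskip\noindent\emph{Case 2: $U$ is empty, a single vertex, or two adjacent vertices.}
We show that $X:=L\cup\{z,a,b\}\cup U$ is splitting. Suppose that $G-N[X]$ has a big component $D$. Since $L\subseteq X$, the set $D$ is a connected subset of $G'$. It meets $A$, and it avoids $N_{G'}(A)$, which is contained in $N[\{a,b\}]$ by Observation~\ref{obs:rung}(a). Thus $D\subseteq A$, and so $D$ does not touch $R-U$. All other vertices of $Q$ belong to $X$. Hence $D$ avoids $N[Q]$, which is impossible as $Q$ is splitting.

The set $X$ is the union of the induced paths
\[
L_1,\qquad L_2\cup\{g\},\qquad L_3\cup\{z\},\qquad U,\qquad \{a\},\qquad \{b\},
\]
where $U$ is omitted if it is empty. Each has at most $t+1$ vertices, and together they have at most $3t+6$, as required.

\medskip
The two cases are exhaustive, since the induced path $R$ has no triangle. Every step takes polynomial time, with a bound independent of $t$.
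\end{proof}

\section{Algorithmic applications}\label{sec:algo}

The algorithms in~\cite{Majewski} work in graphs with no induced $sS_{t,t,t}$, the disjoint union of $s$ long claws. The reduction to a single claw given there carries over.

\begin{corollary}\label{cor:forest}
Given an $n$-vertex $sS_{t,t,t}$-free graph $G$, one can find in polynomial time a set $X$ of at most $(s-1)(3t+1)+3t+6$ vertices and a rigid extended strip decomposition of $G-N[X]$ in which no particle has more than $n/2$ vertices.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with unit weights. Whenever it returns a claw, delete the closed neighborhood of that claw and apply the theorem to what remains. The claws found pairwise do not touch, so there are at most $s-1$ of them. Let $X$ consist of their vertices and the vertices of the paths returned by the last call.
\end{proof}

The subexponential-time algorithm and the quasipolynomial-time approximation scheme of~\cite{Majewski} use the structural theorem only through a version of this corollary with a larger set $X$. Both can therefore be based on the proof above without further changes.

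\section{Conclusion}\label{sec:conclusion}

The analog of the Gy\'arf\'as path argument for long claws follows from the original argument, one application of the three-in-a-tree theorem, and the fact that each neighbor of a full edge particle sees exactly one vertex of a rung. Of these, only the three-in-a-tree theorem has a long proof. It holds in all graphs and decomposes the whole graph, whereas here long claws are absent and a few neighborhoods may be discarded. Does this extra freedom allow a short direct construction of the decomposition?

\end{document}
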